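\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Av}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathsf m}
\newcommand{\pp}{\mathsf p}
\newcommand{\vv}{\mathsf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\re}{\operatorname{Re}}
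\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Sign changes of fundamental Fourier coefficients]{A positive proportion of sign changes for fundamental Fourier coefficients of degree 2 Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Siegel cusp form of degree 2, even weight and full level, with real Fourier coefficients, that does not lie in the Maass space. We prove unconditionally that, for a positive proportion of the negative fundamental discriminants $D$, the coefficients of discriminant $D$ take both a large positive and a large negative value. For such $F$ this raises the known number $X^{1-\eps}$ of sign changes up to discriminant $X$ to the optimal order $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

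\subsection{Main results}
Let $k$ be even, and let $F(Z)=\sum_S a(F,S)e^{2\pi i\,\mathrm{tr}(SZ)}$ belong to the space $S_k(\Sp_4(\Z))$ of Siegel cusp forms of degree 2. The sum runs over positive definite $S=\mat{a}{b/2}{b/2}{c}$ with $a,b,c\in\Z$. A coefficient is called \emph{fundamental} if $\disc(S)=b^2-4ac$ is a fundamental discriminant. The coefficients of a given fundamental discriminant $-d$ form a function on the class group of $\Q(\sqrt{-d})$.

Saha \cite{Saha} proved that the fundamental coefficients determine $F$. For non-zero $F$ with real coefficients, J\"a\"asaari, Lester and Saha \cite[Theorem A]{JLS} found $X^{1-\eps}$ odd squarefree integers $d_1<d_2<\cdots$ of size $\asymp X$, and matrices $S_i$ of discriminant $-d_i$, such that the $a(F,S_i)$ alternate in sign. Das and Sarkar \cite{DS} recently treated all degrees, and in even degree their count is again $X^{1-\eps}$. There are only $O(X)$ discriminants available, and the problem is whether a positive proportion can be reached. For Hecke eigenforms of half-integral weight, and hence for their Saito--Kurokawa lifts, Lester and Radziwi{\l}{\l} \cite{LR} obtained a positive proportion under the Generalized Riemann Hypothesis (GRH).

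We solve the problem unconditionally for every $F$ outside the Maass space, that is, outside the span of the Saito--Kurokawa lifts. In fact we find both signs within a single class group.

\begin{theorem}[See Section \ref{s:main}]\label{t:main}
There is an absolute constant $c>0$ with the following property. Let $k$ be even, and let $F\in S_k(\Sp_4(\Z))$ have real Fourier coefficients and not lie in the Maass space. Then for all sufficiently large $X$ there are at least $cX$ odd squarefree $d\le X$ for which there exist $S_+,S_-$ of discriminant $-d$ with
\[
a(F,S_+)\ge \frac{d^{\frac k2-\frac34}}{(\log d)^{1/6}},\qquad
a(F,S_-)\le -\frac{d^{\frac k2-\frac34}}{(\log d)^{1/6}}.
\]
\end{theorem}

\begin{remark}
The exponent $\frac k2-\frac34$ is the one in the upper bound conjectured by Resnikoff and Salda\~na \cite{ResSal}. The hypothesis on $F$ is necessary, because a fundamental coefficient of a form in the Maass space depends only on the discriminant.
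\end{remark}

\begin{corollary}\label{c:signs}
For $F$ and $X$ as above, there are at least $cX$ odd squarefree integers $d_1<d_2<\cdots\le X$ and matrices $S_i$ of discriminant $-d_i$ such that $a(F,S_i)a(F,S_{i+1})<0$ for all $i$.
\end{corollary}
\begin{proof}
List the integers given by Theorem \ref{t:main}, and choose $S_+$ and $S_-$ alternately.
\end{proof}

Our method does not give density one, and it does not prove Corollary \ref{c:signs} inside the Maass space.

\subsection{Fourier--Jacobi coefficients of growing index}
The proofs in \cite{Saha,JLS,DS} use one fixed Fourier--Jacobi coefficient of $F$. We use many at once, of prime index $q\asymp(\log X)^{4/5}$. If $S$ has discriminant $-d$ and represents $q$, then expanding the $q$-th coefficient in Jacobi eigenforms gives, apart from oldforms,
\begin{equation}\label{e:sketch}
d^{\frac34-\frac k2}a(F,S)=\sum_f\alpha_f\,c_f(d),\qquad c_f(d)^2\asymp L(\tfrac12,f\otimes\chi_{-d}),
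\end{equation}
where $f$ runs over newforms of weight $2k-2$ and level $q$. Paul, Pitale, Saha and Schmidt \cite{PPSS} used this expansion, with $q$ varying, to obtain conditional upper bounds for $a(F,S)$.

For a lower bound we must rule out cancellation in \eqref{e:sketch}. Following an idea of Gun, Kohnen and Soundararajan \cite{GKS}, also used in \cite{JLS}, we look for $d$ at which one central value is much larger than the others. A given $f$ is expected to have central value about $(\log X)^{\theta-1/2}$ for a proportion $(\log X)^{-\theta^2/2}$ of all $d$. This proportion tends to zero. However, when $F$ is outside the Maass space, a positive proportion of the primes $q$ contribute newforms to \eqref{e:sketch}. So there are many such rare events, and we show that together they cover a positive proportion of all $d$. Orthogonality of the $c_f$ then forces the dominant terms to have both signs.

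\subsection{Large values of quadratic twists}
The covering statement is Theorem \ref{t:large}, our main analytic result. Its proof has two ingredients. The first is the inequality behind Li's evaluation of the second moment of quadratic twists \cite{Li}. We need it with explicit dependence on the level, and we prove this version by Li's method in Section \ref{s:li}. The second is a weight built from short Euler products, handled with truncated exponentials as in the work of Harper \cite{Harper} and Radziwi{\l}{\l}--Soundararajan \cite{RS}.

The weight is too long to be inserted in a second moment. We therefore cut the approximate functional equation into blocks, and twist each block only by those primes that its length allows. The remaining primes are removed by the Cauchy--Schwarz inequality. The resulting bounds decay geometrically from block to block, so only a constant factor is lost.

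\subsection{Some consequences}
Theorem \ref{t:main} characterizes the Maass space by signs alone. A form with real coefficients lies in it if and only if the fundamental discriminants at which both signs occur have density zero. The theorem also yields, for a positive proportion of imaginary quadratic fields, a lower bound for a central value of the spinor $L$-function twisted by a non-trivial class group character (Corollary \ref{c:L}).

\section{Averages of quadratic twists}

\subsection{Notation}
Fix an even $k\ge10$. For $q$ equal to 1 or an odd prime, let $\B_q$ be the set of normalized newforms of weight $2k-2$ on $\Gamma_0(q)$ with root number $-1$. Let $\B$ be the union of the $\B_q$. A form $f\in\B$ has level $q_f$ and normalized eigenvalues $\lambda_f(n)$, which are real and bounded by the divisor function. The letter $C$ denotes absolute constants, not always the same. Implied constants in this section may depend on $k$ and on an arbitrary $\eta>0$. The symbol $\sum^\flat$ indicates a sum over squarefree integers.

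For $m\in\Z$ put $\chi_m(n)=(\frac mn)$ for odd $n>0$, and $\chi_m(n)=0$ for even $n$. Put
\[
E_{f,p}(s,x)=\Big(1-\frac{\lambda_f(p)x}{p^{1/2+s}}+\frac{\one_{p\ne q_f}x^2}{p^{1+2s}}\Big)^{-1},\qquad
L_f(s,m)=\sum_{n\ge1}\frac{\lambda_f(n)\chi_m(n)}{n^{1/2+s}}=\prod_{p>2}E_{f,p}(s,\chi_m(p)).
\]
The function $L_f(s,m)$ is entire, and its central point is $s=0$.

Since the levels are squarefree, no form in $\B$ is dihedral and no two are twists of each other. Hence, for $f,g\in\B$, the functions $L(s,\sym^2f)$ and $L(s,f\times g)$ have the classical zero-free region with no exceptional zero \cite{GHL,RW}. Let $Q\ge3$ be a bound for $q_f$ and $q_g$. We use two standard consequences; see \cite[Chapter 5]{IK}. First, for $\re s\ge1$,
\begin{equation}\label{e:edge}
L(s,\sym^2f)^{\pm1},\ L(s,f\times g)^{-1}\text{ and their first four derivatives are }\ll\log^C(Q(1+|s|)).
\end{equation}
Second, for some $c_k>0$ and all $x$ with $\log x\ge(\log Q)^2$,
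\begin{equation}\label{e:pnt}
\sum_{p\le x}\big(\lambda_f(p)\lambda_g(p)-\one_{f=g}\big)\log p\ll x\exp(-c_k\sqrt{\log x}).
\end{equation}

A \emph{cutoff} is a function $V(x)=\frac1{2\pi i}\int_{(1)}\widetilde V(s)x^{-s}\,ds$, where $\widetilde V$ is holomorphic for $\re s>0$ and decays rapidly in vertical strips. It has \emph{length} $N\ge1$ if $\widetilde V(s)\ll_A N^{\re s}|s|^{-1}(1+|s|)^{-A}$ for $0<\re s\le3$ and all $A$. We write
\[
A_f(m;V)=\sum_{n\ge1}\frac{\lambda_f(n)\chi_m(n)}{\sqrt n}V(n)=\frac1{2\pi i}\int_{(\sigma)}L_f(s,m)\widetilde V(s)\,ds\qquad(\sigma>0).
\]

\subsection{Poisson summation}
The following lemma is a variant of calculations in \cite{Sound,SY,Li}. For a Schwartz function $\Phi$, put $\Phi_\pm(w)=\int_0^\infty\widehat\Phi(\pm x)x^{w-1}dx$ and $\Phi^*=|\Phi_+|+|\Phi_-|$. We write non-zero integers as $h=h_1h_2^2$ with $h_1$ squarefree and $h_2>0$.

\begin{lemma}\label{l:poisson}
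Let $0\le r\le2$, let $f_1,\dots,f_r\in\B$ have level at most $Q$, and let $V_1,\dots,V_r$ be cutoffs. Let $u,b$ be coprime odd positive integers, let $a\in\Z$, and let $Y>0$. Then
\[
\sum_{m\equiv a\ (8)}\Phi\Big(\frac mY\Big)\chi_m(u)\prod_iA_{f_i}(b^2m;V_i)
=\frac Y8\widehat\Phi(0)\sum_{\substack{(n_1\cdots n_r,2b)=1\\ n=un_1\cdots n_r=\square}}\frac{\varphi(n)}n\prod_i\frac{\lambda_{f_i}(n_i)V_i(n_i)}{\sqrt{n_i}}+\mathcal E,
\]
where, for any choice of numbers $\sigma_h\in[\frac34,\frac32]$,
\begin{equation}\label{e:off}
\mathcal E\ll Y\sum_{h\ne0}\Big(\frac u{|h|Y}\Big)^{\sigma_h}\int_{(\sigma_h)}\Phi^*(w)\Big|\int_{(i\R)^r}Z_h(z)\prod_iL_{f_i}(z_i,h_1)\widetilde V_i(z_i+w-\tfrac12)\,dz\Big|\,|dw|.
\end{equation}
On $(i\R)^r$, the function $Z_h$ and its partial derivatives of order at most four are
\[
\ll\Big(ubh_2Q\log(3|h|)\prod_i(1+|z_i|)\Big)^\eta.
\]
\end{lemma}

\begin{proof}
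Let $G_h(n)$ be the Gauss sum of \cite[Lemma 2.3]{Sound}. It is multiplicative in odd $n$, and $|G_h(n)|\le n$. If $p^\alpha\,\|\,h$, then $G_h(p^j)=0$ for $j\ge\alpha+2$. Moreover $G_h(p)=\chi_h(p)\sqrt p$, and $G_h(p^2)=-p$ when $\alpha=1$. Poisson summation modulo $8n$ gives
\[
\sum_{m\equiv a\ (8)}\Phi\Big(\frac mY\Big)\chi_m(n)=\frac Y{8n}\sum_{h\in\Z}\widehat\Phi\Big(\frac{hY}{8n}\Big)\gamma_{a,h}(n)G_h(n),
\]
where $\gamma_{a,h}$ is a unimodular function on $(\Z/8\Z)^\times$. The term $h=0$ gives the main term. For $h\ne0$, expand $\gamma_{a,h}$ in the characters $\chi_t$ with $t\in\{\pm1,\pm2\}$, use $\chi_t(n)G_h(n)=G_{th}(n)$, and rename $th$ as $h$. Mellin inversion of $\widehat\Phi$ and the $V_i$ leads to \eqref{e:off}, but with the $z$-integrals on $\re z_i=1$. Here $Z_h$ is defined by
\[
\sum_{(n_1\cdots n_r,2b)=1}\frac{G_h(un_1\cdots n_r)}{un_1\cdots n_r}\prod_i\frac{\lambda_{f_i}(n_i)}{n_i^{z_i}}=Z_h(z)\prod_iL_{f_i}(z_i,h_1).
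\]
It remains to continue and bound $Z_h$. We take $r=2$; the other cases are simpler. Write
\[
Z_h(z)=\frac{Z_h^0(z)}{L(1+2z_1,\sym^2f_1)\,L(1+2z_2,\sym^2f_2)\,L(1+z_1+z_2,f_1\times f_2)}.
\]
Let $\re z_i\ge-\delta$, where $\delta$ is a small multiple of $\min(1,\eta)/\log\log(30|h|)$. For $p\nmid2ubhq_{f_1}q_{f_2}$, put $x_i=\chi_h(p)p^{-1/2-z_i}$ and $\lambda_i=\lambda_{f_i}(p)$. The Euler factor of $Z_h$ at $p$ is
\[
(1+\lambda_1x_1+\lambda_2x_2)\prod_i(1-\lambda_ix_i+x_i^2)
=1-\sum_i(\lambda_i^2-1)x_i^2-\lambda_1\lambda_2x_1x_2+O(p^{-3/2+3\delta}),
\]
so that of $Z_h^0$ is $1+O(p^{-3/2+3\delta})$. For $p\mid2ubh_2q_{f_1}q_{f_2}$, the factor of $Z_h^0$ is $\ll(\alpha+2)^4p^{(\alpha+1)\delta}$. For the remaining $p\mid h$ it is $1+O(p^{-1+2\delta})$, and these factors have product $\ll(\log\log30|h|)^C$. Cauchy's estimate and \eqref{e:edge} now give the stated bounds throughout $\re z_i\ge0$, and we may move the contours to $\re z_i=0$.
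\end{proof}

\subsection{Li's inequality with explicit dependence on the level}\label{s:li}
Fix $f\in\B_q$. For $x,\tau\in\R$ put
\[
\xi_m(x,\tau)=\int_\R L_f(it,m)e^{ixt-(t-\tau)^2}dt,\qquad
\xi_m^*(x,\tau)=\sum_{n\in\Z}\int_\R\frac{|\xi_m(x+y,\tau+n)|}{(1+|n|)^4(1+y^2)}\,dy.
\]
Thus $\xi_m(x,\tau)=A_f(m;V)$ with $\widetilde V(s)=2\pi e^{xs+(s-i\tau)^2}$, and $\overline{\xi_m(x,\tau)}=\xi_m(x,-\tau)$. If $\psi$ and its first two derivatives are bounded by $B(1+|t-\tau|)^{-4}$, then
\begin{equation}\label{e:sep}
\int_\R L_f(it,m)e^{ixt}\psi(t)\,dt\ll B\,\xi_m^*(x,\tau).
\end{equation}
To see this, cut $\psi$ smoothly into pieces supported on $|t-\tau-n|\le1$, multiply the $n$-th piece by $e^{(t-\tau-n)^2}$, and apply Fourier inversion. The same argument bounds a double integral by a product of two functions $\xi_m^*$, given bounds for two derivatives in each variable. Note that $\psi$ may depend on $m$.

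\begin{proposition}\label{p:li}
For $K\ge1$ and $x,\tau\in\R$,
\begin{equation}\label{e:li}
\sumf_{|m|\le K}\xi_m^*(x,\tau)^2\ll q^{1/2+\eta}(1+|\tau|)^2K(\log3K)^\eta.
\end{equation}
Moreover, for $0\le\re s\le1$,
\begin{equation}\label{e:crude}
\sumf_{|m|\le K}|L_f(s,m)|^2\ll q(1+|s|)^3K(\log3K)^3.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\eta\le\frac18$. Let $0<\nu\le\frac18$, and put $\rho(K)=K^{1+\nu}(\log3K)^\eta$ and $T=1+|\tau|$. Let $\mathfrak L$ be the least constant such that
\[
\sumf_{|m|\le K}|\xi_m(x,\tau)|^2\le\mathfrak L\,T^2\rho(K)\qquad\text{for all }K,x,\tau.
\]
It is finite, since Heath-Brown's large sieve \cite{HB} gives $\sum^\flat_{|m|\le K}|L_f(it,m)|^2\ll_{f,\nu}(K(1+|t|))^{1+\nu}$; cf.\ \cite[Corollary 2.5]{SY}. By Minkowski's inequality, $\xi_m^*$ satisfies the same bound as $\xi_m$ up to a constant. We shall prove $\mathfrak L\ll q^{1/2+\eta}$ uniformly in $\nu$. Letting $\nu\to0$ then gives \eqref{e:li}.

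\emph{Step 1: the functional equation.} Let $K/2<|m|\le K$. The twist of $f$ by $\chi_m$ has level $\asymp K_0$, where $K_0=K^2$ if $q\mid m$ and $K_0=qK^2$ otherwise. By the functional equation and Stirling's formula, $L_f(it,m)$ equals $L_f(-it,m)(K_0T^2)^{-it}$ times a bounded function whose first two derivatives are $\ll\log^2(2+|t-\tau|)$. So \eqref{e:sep} gives
\[
\xi_m(x,\tau)\ll\xi_m^*\big(\log(K_0T^2)-x,\,-\tau\big).
\]
We apply this when $e^x>\sqrt qKT$. The part of $\xi_m^*$ with $\max(|y|,|n|)>y_0$ contributes $\ll y_0^{-2}\mathfrak LT^2\rho(K)$ to the sum of squares. Take $y_0$ to be a large constant and sum over dyadic ranges. We obtain $\mathfrak L\ll\mathfrak L'$, where $\mathfrak L'$ is defined like $\mathfrak L$ but with the restriction
\[
N:=e^x\le C_1\sqrt qKT,\qquad C_1=(1+y_0)e^{y_0}.
\]
We assume this restriction from now on.

\emph{Step 2: enlarging the sum.} Put $R=(qT\log3K)^{\eta/4}$, $P=P_0\sqrt qTR^2$ and $Y=KP^2$, where $P_0\ge C_1$ is a large constant. For a prime $p\in(P,2P]$, removing the Euler factor at $p$ gives
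\[
\xi_m(x,\tau)=\xi_{mp^2}(x,\tau)+O\big(p^{-1/2}|\xi_m(x-\log p,\tau)|+p^{-1}|\xi_m(x-2\log p,\tau)|\big).
\]
For squarefree $m$, the integer $mp^2$ determines $m$ and $p$. Averaging over $p$, we get
\begin{equation}\label{e:inflate}
\sumf_{|m|\le K}|\xi_m(x,\tau)|^2\ll\frac{\log P}P\sum_{m\in\Z}e^{-(m/Y)^2}|\xi_m(x,\tau)|^2+\frac{\mathfrak LT^2\rho(K)}P.
\end{equation}

\emph{Step 3: Poisson summation.} Apply Lemma \ref{l:poisson}, with $u=b=1$, to each class modulo 8. The main term is $Y$ times a double Mellin integral of a Dirichlet series. This series is a bounded Euler product times
\[
\zeta(1+s_1+s_2)\,L(1+2s_1,\sym^2f)\,L(1+2s_2,\sym^2f)\,L(1+s_1+s_2,\sym^2f).
\]
Integrating on $\re s_i=1/\log(3qKT)$ and using \eqref{e:edge}, we find that the main term is
\[
\ll Y\log\log(30qKT)\log^C(3qT)\ll YR.
\]

For $w=\sigma+iv$, the two-variable form of \eqref{e:sep} shows that the inner integral in \eqref{e:off} is
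\[
\ll N^{2\sigma-1}\big(h_2qT(1+|v|)\log3|h|\big)^{\eta/4}\,\xi^*_{h_1}(x,\tau-v)\,\xi^*_{h_1}(x,-\tau-v).
\]
Put $H_0=N^2/Y$, so that $H_0\le K$. Sum over $h_1$ by the Cauchy--Schwarz inequality, and then over $h_2$. The range $H\le|h|<2H$ contributes
\[
\ll N\,(H/H_0)^{1-\sigma}\,\mathfrak LT^2\,\frac{\rho(H)}H\,(qT\log3H)^{\eta/4}.
\]
Take $\sigma=\frac34$ for $H\le H_0$ and $\sigma=\frac32$ otherwise. Summing over dyadic $H$ gives
\[
\mathcal E\ll (N/K)R\,\mathfrak LT^2\rho(K)\ll\sqrt qTR\,\mathfrak LT^2\rho(K).
\]

Hence \eqref{e:inflate} is
\[
\ll P_0(\log P_0)\sqrt q\,TR^4K+\frac{\log P_0}{P_0}\mathfrak LT^2\rho(K).
\]
Since $\sqrt q\,TR^4K\le q^{1/2+\eta}T^2\rho(K)$, we conclude that
\[
\mathfrak L\ll\mathfrak L'\ll P_0(\log P_0)q^{1/2+\eta}+\frac{\log P_0}{P_0}\mathfrak L.
\]
Taking $P_0$ large proves \eqref{e:li}.

For \eqref{e:crude}, take $\tau=\operatorname{Im}s$ in the inversion formula
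\[
L_f(s,m)e^{(s-i\tau)^2}=\frac1{2\pi}\int_\R\xi_m(x,\tau)e^{-xs}dx.
\]
Contour shifts give $\xi_m(x,\tau)\ll\min(e^{2x},(qK^2T^2)^2e^{-2x})$. So the integral outside $0\le x\le\log(qK^2T^2)$ is $O(1)$. Inside this range we use Minkowski's inequality and the bound for $\mathfrak L$.
\end{proof}

\subsection{Twisted moments}
From now on $X$ is large, and
\[
\ell=\log X,\qquad\LL=\log\log X.
\]
\emph{All newforms considered will have level at most $\ell$.} Put $W(x)=e^{-(\log x)^2}$ for $x>0$ and $W(x)=0$ otherwise. Let $\Av$ denote the average over positive squarefree $d\equiv3\pmod8$, with probability proportional to $W(d/X)$. We abbreviate $\chi=\chi_{-d}$.

We compare this with a random model. In the model $\chi$ is completely multiplicative, $\chi(2)=0$, and the values $\chi(p)$ for odd $p$ are independent. Each equals $0$ with probability $\frac1{p+1}$, and $\pm1$ with probability $\frac p{2(p+1)}$ each. We write $\Ex$ for expectation in the model.

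\begin{proposition}\label{p:twist}
Let $0\le r\le2$ and $f_i\in\B$. Let $V_i$ be cutoffs of length $N_i$, with $N=\prod N_i\le X^2$, and put $A_i=A_{f_i}(-d;V_i)$. For odd $u>0$,
\[
\Av\Big[\chi(u)\prod_iA_i\Big]=\Ex\Big[\chi(u)\prod_iA_i\Big]+O\big(u^2\ell^C(N/X^2)^{1/8}\big).
\]
\end{proposition}

\begin{proof}
Insert $\mu^2(d)=\sum_{b^2\mid d}\mu(b)$ and put $B=(X^2/N)^{1/4}$. For the terms $b>B$, write $d=d_1b_1^2$ with $d_1$ squarefree, so that $b\mid b_1$. Express the $A_i$ as integrals on $\re s=1/\ell$, where $L_f(s,-d)\ll b_1^\eta|L_f(s,-d_1)|$. By \eqref{e:crude}, these terms contribute $\ll X\ell^CB^{-1/2}$.

For $b\le B$, apply Lemma \ref{l:poisson} with $\Phi(x)=W(-x)$, $Y=X/b^2$ and $\sigma_h=1+1/\ell$. By \eqref{e:crude} we have $\mathcal E\ll u^2b^{1/2}N^{1/2}\ell^C$, and the sum of this over $b\le B$ is $\ll u^2X\ell^CB^{-1/2}$.

In the main terms we have $V_i(n)\ll\ell n^{-1/\ell}$, so the sum over $b$ can be completed with error $O(X\ell^C/B)$. Finally, for an odd square $n$,
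\[
\frac{\varphi(n)}{8n}\sum_{(b,2n)=1}\frac{\mu(b)}{b^2}=\frac1{\pi^2}\prod_{p\mid n}\frac p{p+1}=\frac{\Ex\chi(n)}{\pi^2}.
\]
Dividing by the total mass, which is the case $r=0$, $u=1$, gives the result.
\end{proof}

For $f\in\B_q$, let $I_f=\frac12(\chi(q)+\chi(q^2))$ be the indicator function of $\chi(q)=1$. Define
\[
B_f=\frac1{2\pi i}\int_{(1)}L_f(s,-d)(\sqrt q\,d)^s\,\Gamma_f(s)\frac{ds}s,\qquad
\Gamma_f(s)=\frac{\Gamma(k-1+s)E_{f,2}(s,-1)}{(2\pi)^s\,\Gamma(k-1)E_{f,2}(0,-1)}.
\]
If $I_f=1$, the twist of $f$ by $-d$ has root number $+1$, and the approximate functional equation reads
\begin{equation}\label{e:afe}
L(\tfrac12,f\otimes\chi_{-d})=2E_{f,2}(0,-1)B_f.
\end{equation}
In particular $I_fB_f\ge0$, by \eqref{e:gkz} below.

\begin{proposition}\label{p:first}
Let $f\in\B$ and $\log y\ge\sqrt\ell$. There is $\mathfrak c_f=1+o(1)$ such that, for all odd $u$ with no prime factor above $y$,
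\[
\Av[\chi(u)B_f]=\mathfrak c_f\,\Ex\Big[\chi(u)\prod_{2<p\le y}E_{f,p}(0,\chi(p))\Big]+O(u^2X^{-1/9}).
\]
\end{proposition}

\begin{proof}
Repeat the preceding proof with $r=1$ and $N=\sqrt qX$, absorbing the factor $(d/X)^s$ into $\Phi$. The Schwartz seminorms of $W(x)x^s$ grow polynomially in $s$, so the estimates are unchanged. The main term is
\[
\frac1{2\pi i}\int_{(1)}\Ex\Big[\chi(u)\prod_{p>2}E_{f,p}(s,\chi(p))\Big](\sqrt qX)^s\,\Gamma_f(s)\,\frac{\int W(x)x^sdx}{\int W(x)dx}\,\frac{ds}s.
\]
The expectation is $L(1+2s,\sym^2f)$ times an Euler product that is holomorphic and $O(u)$ for $\re s\ge-\frac18$. Move the contour to $\re s=-\frac18$. The residue at $0$ is the stated term, with $\mathfrak c_f=\prod_{p>y}\Ex E_{f,p}(0,\chi(p))$. This is $1+o(1)$ by \eqref{e:pnt}.
\end{proof}

\section{Large central values}

\subsection{Short Euler products and the main analytic theorem}
Fix a small absolute constant $\eps>0$ and a large absolute integer $j_0$. In the rest of the paper, $X$ is sufficiently large in terms of $k$ and $\eps$, and implied constants are independent of $k$ and $\eps$ unless indicated. A quantity is \emph{negligible} if it is $O_{A,k,\eps}(\ell^{-A})$ for every $A$.

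Put $J=\lfloor(1-\eps)\LL\rfloor$. Put $y_j=X^{e^{-j}}$ for $j_0\le j\le J$, and $y_{J+1}=2$. Note that $\log y_J\asymp\ell^\eps$. For $f\in\B$ define
\[
P_{f,j}=\sum_{y_{j+1}<p\le y_j}\log E_{f,p}(0,\chi(p))\qquad(j_0\le j\le J),
\]
\[
\Sigma_f=\sum_{j_0\le j<J}P_{f,j},\qquad
\Sigma'_f=\sum_{\LL^{1/4}\le j<J}P_{f,j},\qquad
E_f=e^{\Sigma_f+P_{f,J}}.
\]
In the model, variables with different $j$ are independent. For $p\ne q_f$ we have
\[
\log E_{f,p}(0,x)=\frac{\lambda_f(p)x}{\sqrt p}+\frac{(\lambda_f(p)^2-2)x^2}{2p}+O(p^{-3/2}).
\]
Together with \eqref{e:pnt}, this gives, for $f\ne g$ and bounded real $z,z'$,
\begin{equation}\label{e:mgf}
\Ex\,e^{zP_{f,j}+z'P_{g,j}}=
\begin{cases}
\exp\big(\tfrac12(z^2-z)+\tfrac12(z'^2-z')+O(1/\ell)\big)&\text{if }j<J,\\
\ell^{O(\eps)}&\text{if }j=J.
\end{cases}
\end{equation}
For $\frac54\le\theta\le\frac95$ put
\[
\pp=\ell^{-\theta^2/2},\qquad\vv=\ell^{\theta-1/2},\qquad x_0=(\theta-\tfrac12)(J-j_0).
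\]

\begin{theorem}\label{t:large}
There is an absolute constant $c_1>0$ with the following property. Let $\frac54\le\theta\le\frac95$, and let $\HH\subset\B$ be a set of newforms of level at most $2\ell^{4/5}$, with $|\HH|\,\pp\ge\ell^{1/200}$. Then, with $\Av$-probability at least $c_1$,
\[
\sum_{\substack{f\in\HH\\|\Sigma'_f-x_0|\le2\eps\LL}}\sqrt{I_fB_f}\ \ge\ |\HH|\,\pp\,\vv^{1/2}\,\ell^{-O(\eps)}.
\]
\end{theorem}

\subsection{Blocks and truncated exponentials}
Fix a smooth real function $U$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $j_0\le j\le J$ put
\[
\Delta_j=j^3\log y_j,\qquad V_j(n)=U\Big(\frac{\log(n/X)}{\Delta_j}\Big),\qquad A_{f,j}=A_f(-d;V_j).
\]
Then $\widetilde V_j(s)=X^s\check U(\Delta_js)/s$, where $\check U(z)=-\int U'(x)e^{zx}dx$ and $\check U(0)=1$. So $V_j$ has length $Xe^{-\Delta_j}$. The \emph{blocks} are
\[
\DD_{f,j_0}=A_{f,j_0},\qquad\DD_{f,j}=A_{f,j}-A_{f,j-1}\quad(j_0<j\le J).
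\]

\begin{lemma}\label{l:boundary}
We have $\Av(B_f-A_{f,J})^2\le\sqrt{q_f}\,\ell^{O(\eps)}$.
\end{lemma}

\begin{proof}
The poles at $s=0$ cancel in the difference, so
\[
B_f-A_{f,J}=\frac1{2\pi}\int_\R L_f(it,-d)X^{it}\,\frac{(\sqrt{q_f}\,d/X)^{it}\,\Gamma_f(it)-\check U(i\Delta_Jt)}{it}\,dt.
\]
By \eqref{e:sep} this is $\ll_k(\Delta_J+|\log(d/X)|)^3\,\xi^*_{-d}(\ell,0)$. Now apply \eqref{e:li} with $\eta=\eps$, and note that $\Delta_J=\ell^{\eps+o(1)}$.
\end{proof}

We say that a Dirichlet polynomial $\sum_ub(u)\chi(u)$ has \emph{height} at most $H$ if it is supported on $u\le H$ and $\sum|b(u)|\le H$. Since $\chi(p)\in\{0,\pm1\}$, each $P_{f,j}$ is a Dirichlet polynomial of height $y_j^{O(1)}$.

Put $e_i(x)=\sum_{0\le n\le2i^2}x^n/n!$. A truncated exponential of even degree is positive on $\R$, and Taylor's theorem gives
\begin{equation}\label{e:trunc}
|e_i(x)-e^x|\le2^{-2i^2}e^{3|x|}.
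\end{equation}

\begin{lemma}\label{l:upper}
Let $f,g\in\B$, not necessarily distinct, and let $j_0\le j\le J$. Let
\[
\Lambda=\sum_{i=j}^J\Lambda_i,\qquad\Lambda_i=z_iP_{f,i}+z'_iP_{g,i},\qquad z_i,z_i'\in[-4,4].
\]
Let $\GG$ be the event that $|P_{f,i}|\le i$ and $|P_{g,i}|\le i$ for all $j\le i\le J$. Then:
\begin{enumerate}
\item[(i)] $\Av[\one_\GG e^\Lambda]\ll\Ex\,e^\Lambda$;
\item[(ii)] $\Av[I_fB_f\one_\GG e^\Lambda]\ll\Ex[E_fe^\Lambda]$;
\item[(iii)] $\Av[\DD_{f,j}^2\one_\GG e^\Lambda]\ll j^4\,\Ex\exp\big(\Lambda+2\sum_{i\ge j}P_{f,i}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{i\ge j}e_i(\Lambda_i)>0$. By \eqref{e:trunc}, we have $\frac12\Pi\le e^\Lambda\le2\Pi$ on $\GG$. So it suffices to prove the bounds with $\Pi$ in place of $\one_\GG e^\Lambda$.

The polynomial $\Pi$ has height $y_j^{O(j^2)}=e^{O(\Delta_j/j)}$, with constants independent of $j_0$. Since $j_0$ is large, Propositions \ref{p:twist} and \ref{p:first} (with $y=y_{j_0}$) allow us to pass to the model with negligible error. In (iii), for example, the error is $\ll_k\ell^Ce^{O(\Delta_j/j)-\Delta_j/4}$.

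For $\re s\ge0$, let $E_i(s)$ be the product of $E_{f,p}(s,\chi(p))$ over $y_{i+1}<p\le y_i$. In the model, expectations of products of bounded real powers of $|E_i(s)|$ and $e^{\Lambda_i}$ are $\asymp1$ for $i<J$, and are $\ell^{O(1)}$ for $i=J$. So \eqref{e:trunc} gives
\begin{equation}\label{e:untrunc}
\Ex\big[|E_i(s)|^r e_i(\Lambda_i)\big]=(1+O(2^{-i}))\,\Ex\big[|E_i(s)|^re^{\Lambda_i}\big]\qquad(r=0,1,2).
\end{equation}
By independence, this proves (i) and (ii).

For (iii), put $E(s)=\prod_{i\ge j}E_i(s)$ and $y=y_j$, and let $\widetilde V$ be the Mellin transform of the cutoff in $\DD_{f,j}$. Then
\[
\Ex[\DD_{f,j}^2\Pi]=\frac1{(2\pi i)^2}\int_{(1/\ell)}\int_{(1/\ell)}\Ex[E(s_1)E(s_2)\Pi]\,\mathcal R(s_1,s_2)\widetilde V(s_1)\widetilde V(s_2)\,ds_1ds_2,
\]
where $\mathcal R=\prod_{p>y}\Ex[E_{f,p}(s_1,\chi(p))E_{f,p}(s_2,\chi(p))]$. We bound the three kinds of factor in turn.

First, on these lines $\widetilde V(s)\ll_A\Delta_j(1+\Delta_j|s|)^{-A}$. For $j>j_0$ this holds because the poles at $0$ cancel, and for $j=j_0$ because $|s|^{-1}\le\ell\ll\Delta_{j_0}$. The other factors are at most $\ell^C$, so we may restrict to $|s_1|,|s_2|\le\ell$.

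Second,
\[
\log\mathcal R=\sum_{p>y}\Big(\frac{\lambda_f(p)^2-1}{p^{1+2s_1}}+\frac{\lambda_f(p)^2-1}{p^{1+2s_2}}+\frac{\lambda_f(p)^2}{p^{1+s_1+s_2}}\Big)+O(1)=\int_{\log y}^\infty e^{-(s_1+s_2)t}\frac{dt}t+O(1),
\]
by \eqref{e:pnt} and the prime number theorem. Hence $\mathcal R\ll1+(|s_1+s_2|\log y)^{-1}$.

Third, replacing $s$ by $0$ changes the $p$-th Euler factor of $\Ex[|E(s)|^2e^\Lambda]$ by a factor $\exp O\big(\min(1,|s|\log p)/p+p^{-3/2}\big)$. With \eqref{e:untrunc}, this gives
\[
\Ex[|E(s)|^2\Pi]\ll(2+|s|\log y)^C\,\Ex[E(0)^2e^\Lambda].
\]

By the Cauchy--Schwarz inequality and these three bounds, the double integral is
\[
\ll\frac{\Delta_j}{\log y}\log\Big(2+\frac\ell{\Delta_j}\Big)\Ex[E(0)^2e^\Lambda]\ll j^4\,\Ex[E(0)^2e^\Lambda].\qedhere
\]
\end{proof}

\subsection{Proof of the main analytic theorem}
Put $\beta=\theta-1$ and $\rho=\beta-\beta^2/2$, so that $\rho\ge\frac7{32}>\frac15$. Let $\GG_f$ be the event that $|P_{f,i}|\le i$ for all $j_0\le i\le J$. Define
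\[
w_f=I_f\one_{\GG_f}\,e^{\beta\Sigma_f-P_{f,J}},\qquad\mm=\exp\big(\tfrac12(\theta^2-\theta)(J-j_0)\big).
\]
Thus $E_fw_f=I_f\one_{\GG_f}e^{\theta\Sigma_f}$, and $\Ex\,e^{\theta\Sigma_f}\sim\mm$ by \eqref{e:mgf}.

\begin{lemma}\label{l:moments}
For distinct $f,g\in\HH$ and $j_0\le j\le J$, we have
\begin{align}
\Av[B_fw_f]&\gg\mm,\label{e:m1}\\
\Av[|\DD_{f,j}|w_f]&\ll j^2e^{-\rho j}\mm,&\Av[|B_f-A_{f,J}|w_f]&=o(\mm),\label{e:m2}\\
\Av[\DD_{f,j}^2w_f/E_f]&\ll_j\mm,&\Av[\DD_{f,j}^2w_fw_gE_g/E_f]&\ll_j\mm^2.\label{e:m3}
\end{align}
\end{lemma}

\begin{proof}
Put $z_i=\beta$ for $i<J$ and $z_J=-1$. We have the pointwise inequality
\[
w_f\ge\frac12I_f\prod_ie_i(z_iP_{f,i})\cdot\Big(1-\sum_i\frac{P_{f,i}^2}{i^2}\Big),
\]
since the right side is not positive outside $\GG_f$. Multiply by $B_f$, which is non-negative when $I_f=1$, and apply Proposition \ref{p:first}. As in \eqref{e:untrunc}, the term coming from the constant $1$ is $\asymp\mm$. Inserting $P_{f,i}^2$ multiplies it by $O(1)$ if $i<J$, and by $O(1+\Ex P_{f,J}^2)=O(\eps^2\LL^2)$ if $i=J$. The sum over $i$ therefore has relative size $O(1/j_0+\eps^2)$, with a constant independent of $j_0$. This proves \eqref{e:m1}.

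By the Cauchy--Schwarz inequality, $\Av[|\DD_{f,j}|w_f]^2$ is at most
\[
\Av\Big[\DD_{f,j}^2\one_{\GG_f}\exp\sum_{i\ge j}(z_i-1)P_{f,i}\Big]\cdot
\Av\Big[\one_{\GG_f}\exp\Big(\sum_{i\ge j}(z_i+1)P_{f,i}+2\beta\sum_{i<j}P_{f,i}\Big)\Big].
\]
By Lemma \ref{l:upper} and \eqref{e:mgf}, this is
\[
\ll j^4\exp\big((\theta^2-\theta)(J-j)+(2\beta^2-\beta)(j-j_0)\big)=j^4e^{-2\rho(j-j_0)}\mm^2.
\]
Similarly, $\Av w_f^2\le\mm^2\ell^{-2\rho+O(\eps)}$. Since $q_f\le2\ell^{4/5}$, Lemma \ref{l:boundary} gives
\[
\Av[|B_f-A_{f,J}|w_f]\le\mm\,\ell^{1/5-\rho+O(\eps)}.
\]
This proves \eqref{e:m2}.

In \eqref{e:m3}, the factors involving $P_{f,i}$ or $P_{g,i}$ with $i<j$ are $O_j(1)$ on the support of the weights. Discard them and apply Lemma \ref{l:upper}(iii). In the resulting expectation the variables with $i=J$ have exponent $0$, and the others have exponent $\theta$. Now use \eqref{e:mgf}.
\end{proof}

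\begin{proof}[Proof of Theorem \ref{t:large}]
By \eqref{e:m1} and \eqref{e:m2}, there is an absolute $j_1\ge j_0$ such that $A_f:=A_{f,j_1}$ satisfies $\Av[|B_f-A_f|w_f]\le\frac12\Av[B_fw_f]$. Hence
\[
\Av[\min(B_f,|A_f|)\,w_f]\gg\mm.
\]
Let $\mathcal T_f$ be the event that
\[
|\Sigma_f-x_0|\le\eps\LL,\qquad P_{f,J}\ge-2\eps\LL,\qquad|A_f|\le\ell^\eps E_f.
\]
Lemma \ref{l:upper}(ii), \eqref{e:mgf} and \eqref{e:m3} give
\[
\Av[B_fw_fe^{\pm\eps(\Sigma_f-x_0)}]\ll\mm\,\ell^{\eps^2/2},\qquad
\Av[B_fw_fe^{-P_{f,J}}]\ll\mm\,\ell^\eps,\qquad
\Av[A_f^2w_f/E_f]\ll\mm.
\]
For the second bound we used $\Ex e^{-P_{f,J}}\le\prod_{p\le y_J}(1+1/p)$. By Markov's inequality, the failure of each condition in $\mathcal T_f$ costs only $o(\mm)$. So the non-negative variables
\[
Y_f=\min(B_f,|A_f|)\,w_f\one_{\mathcal T_f}
\]
satisfy $\Av Y_f\gg\mm$.

For $f\ne g$, the inequality $2|A_fA_g|\le A_f^2E_g/E_f+A_g^2E_f/E_g$ and \eqref{e:m3} give $\Av[Y_fY_g]\ll\mm^2$. For the diagonal terms, note that $\Av Y_f\ll\mm$ by Lemma \ref{l:upper}(ii), and that
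\[
Y_f\le\ell^\eps e^{\theta\Sigma_f}\one_{\mathcal T_f}\le\ell^{3\eps}\mm/\pp\le|\HH|\,\mm.
\]
Thus $\Av(\sum_fY_f)^2\ll|\HH|^2\mm^2$. By the Paley--Zygmund inequality, $\sum_fY_f\gg|\HH|\,\mm$ with probability at least an absolute $c_1>0$.

Finally, suppose $Y_f\ne0$. Then $|\Sigma_f-\Sigma_f'|\le\sqrt\LL$ because $\GG_f$ holds, so $|\Sigma'_f-x_0|\le2\eps\LL$. Also
\[
Y_f\le\sqrt{I_fB_f}\,(\ell^\eps E_f)^{1/2}w_f\le\sqrt{I_fB_f}\;\ell^{(\theta-1/2)^2+O(\eps)}.
\]
Since $\mm\,\ell^{-(\theta-1/2)^2}=\pp\,\vv^{1/2}\ell^{O(\eps)}$, the theorem follows.
\end{proof}

\section{Fourier coefficients of Siegel cusp forms}
We now return to Siegel cusp forms. We first recall the link between Jacobi newforms and central values, and prove an orthogonality relation. We then study Fourier--Jacobi coefficients of prime index and deduce the main theorem.

\subsection{Jacobi newforms}
Let $q$ be 1 or an odd prime. Since $k$ is even, the $(n,r)$-th Fourier coefficient of $\psi\in J_{k,q}^{\rm cusp}$ depends only on $d=4nq-r^2$ \cite[Theorem 2.2]{EZ}. We denote it by $C_\psi(d)$, and put $C_\psi(d)=0$ if $d$ is not of this form. If $h_\mu$, for $\mu\bmod2q$, are the theta components of $\psi$, then by \cite[Theorem 5.3]{EZ},
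\begin{equation}\label{e:norm}
\|\psi\|^2=\frac1{\sqrt{4q}}\int_{\SL_2(\Z)\backslash\mathbb H}\sum_\mu|h_\mu|^2y^{k-5/2}\,dx\,dy.
\end{equation}

By Skoruppa and Zagier \cite{SZ}, the new part of $J_{k,q}^{\rm cusp}$ has an orthogonal basis $(\psi_f)_{f\in\B_q}$, where $\psi_f$ has the Hecke eigenvalues of $f$. For $q$ prime, its orthogonal complement is the image of $J_{k,1}^{\rm cusp}$ under the index-raising operator $\mathsf V_q$ of \cite[\S4]{EZ}. We may take the $\psi_f$ to have real coefficients. The formula of Gross, Kohnen and Zagier \cite[\S II.4, Corollary 1]{GKZ} states that
\begin{equation}\label{e:gkz}
\frac{C_{\psi_f}(d)^2}{\|\psi_f\|^2}=\kappa_k\,q^{2-k}d^{k-3/2}\,\frac{L(\frac12,f\otimes\chi_{-d})}{\langle f,f\rangle}
\end{equation}
for every fundamental $-d$ that is prime to $q$ and a square modulo $4q$. Here $\kappa_k>0$ depends only on $k$. The Petersson norm $\langle f,f\rangle$ is the integral over $\Gamma_0(q)\backslash\mathbb H$, which is $q^{1+o(1)}$ by \eqref{e:edge}.

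By \eqref{e:afe}, we can therefore scale $\psi_f$ so that the function $c_f=I_f\,C_{\psi_f}(d)\,d^{3/4-k/2}$ satisfies
\begin{equation}\label{e:scale}
c_f^2=I_fB_f,\qquad\text{and then}\qquad\|\psi_f\|^2=q^{k-1+o(1)}.
\end{equation}

\subsection{Orthogonality}
\begin{lemma}\label{l:orth}
There is an absolute $\delta>0$ such that $\Av[\chi(u)c_fc_g]\ll_k(u\ell)^CX^{-\delta}$ for all distinct $f,g\in\B$ and all odd $u>0$.
\end{lemma}

\begin{proof}
Implied constants in this proof depend on $k$. Put $\kappa=k-\frac12$. By \cite[Theorem 5.6]{EZ}, the theta components of $\psi_f$ give a cusp form
\[
H_f(\tau)=\sum_\mu h_\mu(4q_f\tau)=\sum_{d\ge1}\tilde c_f(d)\,d^{(\kappa-1)/2}e^{2\pi id\tau}
\]
of weight $\kappa$ on $\Gamma_0(4q_f)$. It is a Hecke eigenform away from $2q_f$, with the eigenvalues of $f$. For the $d$ in our family that are prime to $q_f$, we have $\tilde c_f=2c_f$ if $q_f>1$, and $\tilde c_f=c_f$ if $q_f=1$.

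The function $y^\kappa\sum|h_\mu|^2$ is $\SL_2(\Z)$-invariant, and the exponents in the expansions of the $h_\mu$ are at least $1/(4q_f)$. So \eqref{e:norm}, \eqref{e:scale} and the mean value inequality give $y^\kappa|H_f|^2\ll\ell^C$. By Parseval's identity, $\sum_{d\le Y}\tilde c_f(d)^2\ll\ell^CY$.

Let $\varrho$ be a function of period $N$, with $|\varrho|\le1$ and $8q_fq_g\mid N$. We claim that
\begin{equation}\label{e:periodic}
\sum_d\varrho(d)\tilde c_f(d)\tilde c_g(d)W(d/X)\ll(N\ell)^CX^{1/2}.
\end{equation}
Let $H_{f,\varrho}$ be obtained by multiplying the coefficients of $H_f$ by $\varrho$. It is a linear combination, with bounded coefficients, of the translates $H_f(\tau+a/N)$, and it is modular for $\Gamma=\Gamma_1(4N^2)$. These translates lie in the automorphic representation generated by $H_f$. Since $f$ and $g$ have different eigenvalues at some good prime, this representation is orthogonal to the one generated by $H_g$. So $\Theta=y^\kappa H_{f,\varrho}\overline{H_g}$ has integral zero over $\Gamma\backslash\mathbb H$.

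Let $E(\tau,s)$ be the Eisenstein series for $\Gamma$ at $\infty$. By unfolding, the sum in \eqref{e:periodic} equals
\[
\frac1{2\pi i}\int_{(2)}\frac{\sqrt\pi\,e^{s^2/4}(4\pi)^{s+\kappa-1}X^s}{\Gamma(s+\kappa-1)}\int_{\Gamma\backslash\mathbb H}\Theta(\tau)E(\tau,s)\frac{dx\,dy}{y^2}\,ds.
\]
As $\Gamma$ is a congruence subgroup, the only pole of $E(\tau,s)$ in $\re s\ge\frac12$ is at $s=1$. Its residue is constant, so it does not contribute. On $\re s=\frac12$, the Cauchy--Schwarz and Bessel inequalities give the bound $X^{1/2}\|\Theta\|_2\ll(N\ell)^CX^{1/2}$. This proves \eqref{e:periodic}.

Now insert $\mu^2(d)=\sum_{b^2\mid d}\mu(b)$, keeping the condition $(d,2q_fq_g)=1$. The terms $b\le B$ contribute $\ll(uB\ell)^CX^{1/2}$ by \eqref{e:periodic}. For $b>B$, write $d=d_1b_1^2$ with $d_1$ squarefree. The Hecke relations and Deligne's bound give $\tilde c_f(d)\ll b_1^{1/8}|\tilde c_f(d_1)|$, so these terms contribute $\ll\ell^CXB^{-1/2}$. Take $B$ to be a small power of $X$.
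\end{proof}

By a \emph{smoothed interval} we mean the convolution of the indicator function of an interval, possibly unbounded, with the standard Gaussian density.

\begin{lemma}\label{l:transfer}
Let $\omega=\Omega_1(\Sigma'_{f_1})\,\Omega_2(\Sigma'_{f_2})$, where $f_1,f_2\in\B$ and $\Omega_1,\Omega_2$ are smoothed intervals. Let $f,g\in\B$ be distinct. Up to negligible errors,
\[
\Av\,\omega=\Ex\,\omega,\qquad\Av[c_f^2\omega]\ll\Ex[E_f\omega],\qquad\Av[c_fc_g\omega]=0.
\]
\end{lemma}

\begin{proof}
Truncate the Fourier transform of the Gaussian smoothly between the frequencies $\LL$ and $2\LL$. This changes a smoothed interval $\Omega$ by $O(e^{-\LL^2/3})$. By Bernstein's inequality, the new function has $m$-th derivative $O((2\LL)^m)$. Let $n=\lceil\LL^4\rceil$. By Taylor's theorem, $\Omega(x)$ differs from a polynomial of degree less than $2n$ by
\[
O\Big(e^{-\LL^2/3}+\frac{(2\LL x)^{2n}}{(2n)!}\Big).
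\]
Hoeffding's inequality gives $\Ex(\Sigma'_{f_i})^{2m}\le(Cm\LL)^m$ for $m\ge\LL$. So at $x=\Sigma'_{f_i}$ this error has negligible moments of every fixed order in the model.

It follows that there are Dirichlet polynomials $\Pi$ and $R$ with $|\omega-\Pi|\le R$ for all values of the $\chi(p)$, and with $\Ex R^2$ negligible. Their height is $\exp O(\LL^4e^{-\LL^{1/4}}\ell)=X^{o(1)}$. By Propositions \ref{p:twist} and \ref{p:first}, together with the Cauchy--Schwarz inequality in the model, the averages $\Av R$, $\Av[c_f^2R]$ and $\Av[c_g^2R]$ are negligible. We may therefore replace $\omega$ by $\Pi$. The three statements then follow from Proposition \ref{p:twist}, Proposition \ref{p:first} and Lemma \ref{l:orth}.
\end{proof}

The next lemma is a weak form of the upper bound of Radziwi{\l}{\l} and Soundararajan \cite{RS}. It will control the oldforms.

\begin{lemma}\label{l:old}
For $g\in\B_1$, we have $|c_g|\le\ell^{-1/5}$ with $\Av$-probability $1-o(1)$.
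\end{lemma}

\begin{proof}
Let $\Omega$ be the smoothing of $(-\infty,-0.45\LL]$, and put $\omega=\Omega(\Sigma'_g)$. In the model, $\Sigma_g'$ has mean $-(\frac12+O(\eps))\LL$ and variance $O(\LL)$. So $\Av\,\omega=1-o(1)$ by Lemma \ref{l:transfer}. Since $e^x\Omega(x)\ll\ell^{-0.45}$, the same lemma and \eqref{e:mgf} give $\Av[c_g^2\omega]\le\ell^{-0.45+O(\eps)}$. Now use Markov's inequality.
\end{proof}

\subsection{Fourier--Jacobi coefficients of prime index}
Let $F$ be as in Theorem \ref{t:main}. For an odd prime $q$, decompose its $q$-th Fourier--Jacobi coefficient as
\[
\phi_q=\psi^{(q)}|\mathsf V_q+\sum_{f\in\B_q}\alpha_f\psi_f,\qquad\psi^{(q)}\in J_{k,1}^{\rm cusp}.
\]
The $\alpha_f$ are real, and we choose the signs of the $\psi_f$ so that $\alpha_f\ge0$. If $d$ is in our family and $\chi(q)=1$, there is a matrix $S_q=\mat{n}{r/2}{r/2}{q}$ of discriminant $-d$, and
\begin{equation}\label{e:expand}
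a(F,S_q)=C_{\psi^{(q)}}(d)+d^{\frac k2-\frac34}\sum_{f\in\B_q}\alpha_fc_f.
\end{equation}

\begin{lemma}\label{l:fj}
The forms $\psi^{(q)}$ are bounded in $J_{k,1}^{\rm cusp}$. For $q$ in a set of primes of positive density,
\[
\sum_{f\in\B_q}\alpha_f^2\ge q^{-1-o(1)}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a Hecke eigenform, with Fourier--Jacobi coefficients $\phi^G_m$ and $T(q)$-eigenvalue $\lambda_G(q)$. The $q$-th coefficient of the identity of Kohnen and Skoruppa \cite[Theorem 2]{KS} reads
\[
\langle\phi_q^G,\psi|\mathsf V_q\rangle=\lambda_G(q)\langle\phi_1^G,\psi\rangle\qquad(\psi\in J_{k,1}^{\rm cusp}).
\]
For Saito--Kurokawa lifts we have $\phi_q^G=\phi_1^G|\mathsf V_q$ and $\lambda_G(q)\sim q^{k-1}$. This shows that $\|\psi|\mathsf V_q\|^2\sim q^{k-1}\|\psi\|^2$. For the other eigenforms, $|\lambda_G(q)|\le4q^{k-3/2}$ by Weissauer's theorem \cite{Weiss}.

Write $F=F_0+F_1$, with $F_0$ in the Maass space and $F_1\ne0$ orthogonal to it. Let $\psi_0$ be the first Fourier--Jacobi coefficient of $F_0$. The preceding facts give $\psi^{(q)}=\psi_0+O_F(q^{-1/2})$, which proves the first assertion.

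By a result of Zagier \cite{Zagier}, there is a primitive $S_0$ with $a(F_1,S_0)\ne0$. Let $-d_0$ be its discriminant. By Weber's theorem, $S_0$ represents a set of primes $q$ of positive density. For such $q$, the new part $\phi_q^{\rm new}=\sum\alpha_f\psi_f$ has coefficient $a(F_1,S_0)+O_F(q^{-1/2})$ at $d_0$. Restricting \eqref{e:norm} to $y\ge1$, we obtain, for large $q$,
\[
\|\phi_q^{\rm new}\|^2\gg_Fq^{-1/2}\int_1^\infty e^{-\pi d_0y/q}y^{k-5/2}dy\gg_Fq^{k-2}.
\]
The second assertion now follows from \eqref{e:scale}.
\end{proof}

\subsection{Main result}\label{s:main}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be large in terms of $F$, and put $M=\ell^{4/5}$.

\emph{Choice of $\HH$ and $\theta$.} Lemma \ref{l:fj} applies to $\gg_FM/\LL$ primes $q\in[M,2M]$. For each of them, arrange the $\alpha_f$ with $f\in\B_q$ in decreasing order and split their ranks dyadically. Since $|\B_q|\ll_kq$, there is a power of two $n_q\le|\B_q|$ such that the $n_q$ largest satisfy
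\begin{equation}\label{e:select}
\alpha_f^2\gg\frac1{n_q\LL}\sum_{g\in\B_q}\alpha_g^2.
\end{equation}
Some value $n_q=n$ occurs for $\gg_FM/\LL^2$ of these primes. Let $\HH$ consist of the $n$ chosen forms for each such prime. Then
\[
|\HH|\gg_F\frac{Mn}{\LL^2},\qquad\alpha_f^2\ge\frac{\ell^{-\eps}}{Mn}\quad(f\in\HH).
\]
Define $\theta_0>0$ by $Mn=\ell^{\theta_0^2/2}$, and put $\theta=\theta_0-\frac1{200}$. Since $1\le n\ll_kM$, we have $1.26\le\theta_0\le1.79$. Therefore $\frac54\le\theta\le\frac95$ and $|\HH|\,\pp\ge\ell^{1/200}$. Moreover,
\begin{equation}\label{e:numerics}
\frac\vv{Mn}=\ell^{-(\theta_0-1)^2/2-1/200}\ge\ell^{-0.318},\qquad\text{so that}\qquad\frac\vv n\ge\ell^{0.48}.
\end{equation}

\emph{The dominant terms.} Let $\Omega$ be the smoothing of $[x_0-3\eps\LL,\,x_0+3\eps\LL]$, and put $\omega_f=\Omega(\Sigma_f')$. Theorem \ref{t:large} and \eqref{e:scale} show that, with probability at least $c_1$,
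\begin{equation}\label{e:big}
\sum_{f\in\HH}|c_f|\,\omega_f\ge|\HH|\,\pp\,\vv^{1/2}\ell^{-O(\eps)}.
\end{equation}

\emph{The remaining terms.} For $f\in\HH$ of level $q$, put
\[
b_f=\alpha_f^{-1}\sum_{g\in\B_q}\alpha_gc_g,\qquad r_f=b_f-c_f.
\]
For bounded $z$ we have $\Omega(x)\le\ell^{O(\eps)}e^{z(x-x_0)}$. Use this with $z=\theta$ or $z=\theta-1$, together with Lemma \ref{l:transfer} and \eqref{e:mgf}. For $g\ne f$ we get
\[
\Av\,\omega_f\le\pp\,\ell^{O(\eps)},\qquad
\Av[c_g^2\omega_f]\le\pp\,\ell^{O(\eps)},\qquad
\Av[c_f^2\omega_f]\le\pp\,\vv\,\ell^{O(\eps)}.
\]
On expanding the squares below, the cross terms are negligible by Lemma \ref{l:transfer}. Using \eqref{e:select} and $0\le\omega_f\le1$, we obtain
\[
\Av[r_f^2\omega_f]\le n\,\pp\,\ell^{O(\eps)},\qquad
\Av\Big(\sum_{f\in\HH}c_f\omega_f\Big)^2\le|\HH|\,\pp\,\vv\,\ell^{O(\eps)}.
\]
By the Cauchy--Schwarz and Markov inequalities, with probability $1-o(1)$ we have
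\begin{equation}\label{e:small}
\begin{gathered}
\sum_{f\in\HH}\omega_f\le|\HH|\,\pp\,\ell^{O(\eps)},\qquad
\sum_{f\in\HH}|r_f|\,\omega_f\le|\HH|\,\pp\,n^{1/2}\ell^{O(\eps)},\\
\Big|\sum_{f\in\HH}c_f\omega_f\Big|\le(|\HH|\,\pp\,\vv)^{1/2}\ell^{O(\eps)}.
\end{gathered}
\end{equation}

\emph{Both signs occur.} With probability at least $c_1/2$, the bounds \eqref{e:big} and \eqref{e:small} hold, together with the conclusion of Lemma \ref{l:old} for all $g\in\B_1$. Fix such a $d$. Recall that $\vv/n\ge\ell^{0.48}$, that $|\HH|\,\pp\ge\ell^{1/200}$, and that $\eps$ is small. So the last two sums in \eqref{e:small} are smaller than the right side of \eqref{e:big} by a power of $\ell$. For either sign, it follows that
\[
2\sum_{f\in\HH}\max(\pm b_f,0)\,\omega_f=\sum_{f\in\HH}(|b_f|\pm b_f)\,\omega_f\ge|\HH|\,\pp\,\vv^{1/2}\ell^{-O(\eps)}.
\]
By the first bound in \eqref{e:small}, some $f\in\HH$ has $\pm b_f\ge\vv^{1/2}\ell^{-O(\eps)}$. By \eqref{e:numerics}, this gives
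\[
\pm\alpha_fb_f\ge\ell^{-0.159-O(\eps)}\ge\ell^{-0.16}.
\]
Let $q=q_f$. Since $b_f\ne0$ we have $\chi(q)=1$, so \eqref{e:expand} applies. Lemmas \ref{l:old} and \ref{l:fj} give $C_{\psi^{(q)}}(d)\ll_Fd^{k/2-3/4}\ell^{-1/5}$. Hence
\[
\pm a(F,S_q)\ge\tfrac12\,d^{\frac k2-\frac34}\,\ell^{-0.16}.
\]

Finally, choose an absolute $C$ such that $d\notin[X/C,CX]$ has probability less than $c_1/4$. Since $W\le1$ and the total mass is $\asymp X$, the conclusion holds for $\gg X$ integers $d\in[X/C,CX]$, with an absolute implied constant. For these $d$ we have $\frac12\ell^{-0.16}\ge(\log d)^{-1/6}$. Replacing $X$ by $X/C$ completes the proof.
\end{proof}

\subsection{Central values}
For a class group character $\Lambda$ of an imaginary quadratic field, let $\mathcal{AI}(\Lambda)$ be its automorphic induction to $\mathrm{GL}_2$. Let $F$ be a Hecke eigenform that is not a Saito--Kurokawa lift, and let $\pi_F$ be the representation it generates. Furusawa and Morimoto \cite{FM} proved that there is $\kappa_F>0$ such that, for all fundamental $-d<-4$,
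\begin{equation}\label{e:fm}
\Big|\sum_Sa(F,S)\Lambda(S)\Big|^2=\kappa_F\,d^{k-1}L(\tfrac12,\pi_F\times\mathcal{AI}(\Lambda)).
\end{equation}
Here $S$ runs over the class group of $\Q(\sqrt{-d})$, and the $L$-function has degree 8. For $X^{1-\eps}$ discriminants, lower bounds for these central values were deduced from \eqref{e:fm} in \cite{JLS}.

\begin{corollary}\label{c:L}
Let $k$ be even, and let $F\in S_k(\Sp_4(\Z))$ be a Hecke eigenform that is not a Saito--Kurokawa lift. For large $X$, there are at least $cX$ odd squarefree $d\le X$ such that $\Q(\sqrt{-d})$ has a non-trivial class group character $\Lambda$ with
\[
L(\tfrac12,\pi_F\times\mathcal{AI}(\Lambda))\gg_Fd^{-1/2}(\log d)^{-1/3}.
\]
\end{corollary}

\begin{proof}
The Hecke eigenvalues are real, so we may assume that $F$ has real coefficients. Let $d>4$ be as in Theorem \ref{t:main}, and let $h$ be the class number. By Parseval's identity,
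\[
\sum_{\Lambda\ne1}\Big|\sum_Sa(F,S)\Lambda(S)\Big|^2\ge\frac h2\big(a(F,S_+)-a(F,S_-)\big)^2\ge\frac{2h\,d^{k-3/2}}{(\log d)^{1/3}}.
\]
Apply \eqref{e:fm} to the largest term on the left.
\end{proof}

\end{document}
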